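\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{positioning,automata,arrows}

\newcommand{\St}{\operatorname{St}}
\newcommand{\Sym}{\operatorname{Sym}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{On Stabilizers and the Finiteness of\\Bounded Automaton Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  We give a short proof of the theorem of Bondarenko and W\"achter that
  finiteness is decidable for groups generated by bounded automata. Schreier's
  lemma shows that the stabilizers of words in such a group have only finitely
  many projections. This gives a finite-state machine which computes the size of
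  every orbit. Finiteness, level-transitivity and the set of sequences with an
  infinite orbit can all be read off this machine.

  \noindent\footnotesize\emph{Keywords: automaton group; bounded automaton;
  finiteness problem; Schreier's lemma.}\\
  \emph{Mathematics Subject Classification 2020: 20F10, 20E08}
\end{abstract}

\section{Introduction}

The states of a finite invertible automaton $A$ over an alphabet $X$ permute the
words over $X$, and so generate a group $G_A$. A handful of states is enough to
produce an infinite torsion group or a group of intermediate growth (see
\cite{GNS,Nek}), which makes it natural to ask what can be computed about $G_A$
from $A$.

The word problem is always decidable, but the order problem is not
\cite{G:Order,BM}. The finiteness problem, posed in \cite{GNS}, is undecidable for
automaton semigroups \cite{G:Finite}. The situation is better for the bounded
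automata of Sidki \cite{Sidki}, in which only a bounded number of words of each
length lead to a non-trivial state. For these, the order problem was solved by
I.~Bondarenko, N.~Bondarenko, Sidki and Zapata \cite{BBSZ}, and the finiteness
problem by I.~Bondarenko and W\"achter \cite{BW}.

In this paper we give a short proof of the latter result. The proof applies
without change to the group generated by any set of states, and hence to any
finitely generated subgroup of the group of bounded automata.

\begin{theorem}\label{thm:finite}
It is decidable, given a bounded automaton $A$ and a set $S$ of its states,
whether the group $G=\langle S\rangle$ is finite. In particular, it is decidable
whether $G_A$ is finite.
\end{theorem}

The stabilizer of a word $v$ acts on the continuations of $v$. The resulting group
$G[v]$, called its projection, determines how the orbit of $v$ grows when letters
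are appended. Our key observation is that \emph{there are only finitely many groups
$G[v]$}: a path without repetitions in the orbit of $v$ picks up a bounded number
of non-trivial sections, so the Schreier generators of the stabilizer project to
elements of bounded length. Thus a finite-state machine can keep track of the size
of an orbit. The other results of \cite{BW} follow from the same machine:

\begin{theorem}\label{thm:orbit}
From a bounded automaton $A$ and $S\subset A$ one can construct a deterministic
finite-state acceptor $R$ such that the $\langle S\rangle$-orbit of
$w\in X^{\omega}$ is infinite exactly when the run of $R$ on $w$ visits accepting
states infinitely often.
\end{theorem}

\begin{corollary}\label{cor:further}
Given a bounded automaton $A$ and $S\subset A$, one can decide whether a given
eventually periodic sequence has a finite $\langle S\rangle$-orbit, and whether
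$\langle S\rangle$ is level-transitive.
\end{corollary}

The statements themselves are known; our contribution is the proof. In \cite{BW},
which treats $S=A$, orbits are cut into smaller pieces, the pieces are followed
through partitions of the post-critical set and then reassembled, and the
construction has to be adapted when some state is not reachable from a cycle.
D'Angeli, Rodaro and W\"achter \cite{DRW} use the expandability of words to extend
both theorems to semigroups of bounded activity and their finitely generated
subsemigroups. Bartholdi \cite{B:Actions} proves that the orbit relation of a
bounded automatic action of an inverse semigroup is $\omega$-regular, and applies
the decidability of first-order logic with counting quantifiers in
$\omega$-automatic structures (see also \cite{B:MSO} for an approach through
monadic second-order logic). Both \cite{DRW} and \cite{B:Actions} pass from orbits
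to finiteness by the theorem that an infinite automaton semigroup has an infinite
orbit \cite{DFRW}. We need none of these tools. On the other hand, we rely on
inverses and do not recover the results for semigroups.

The closest predecessor of our argument is the solution of the order problem in
\cite{BBSZ}. If $G=\langle g\rangle$, then $G[v]$ is generated by the section
$g^m|_v$, where $m$ is the size of the orbit of $v$. These sections form the
\emph{orbit-signalizer} of $g$. It is shown in \cite{BBSZ} that this set is finite
for bounded $g$, and that the cycles of a weighted \emph{order graph} on it detect
whether $g$ has finite order. We follow this scheme, and Schreier's lemma is what
carries it from one generator to several. The use of orbital graphs with boundedly
many non-trivially labeled edges is shared with \cite{BW,DRW,B:Actions}, and our
weights are the labels of the orbit tree used in \cite{KPS}.

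\section{Preliminaries: automata, sections, stabilizers}

This section fixes notation and recalls standard facts; general references are
\cite{GNS,Nek}.

\paragraph{Words.} Let $X$ be a finite alphabet. We write $X^{*}$, $X^n$ and
$X^{\omega}$ for the sets of finite words, words of length $n$ and right-infinite
sequences over $X$. The empty word is $\varepsilon$, and $w_n$ is the prefix of
length $n$ of $w\in X^{\omega}$.

\paragraph{Automata.} An (invertible) automaton is a finite set $A$ of states in
which every $s\in A$ is equipped with a permutation $x\mapsto s(x)$ of $X$ and with
states $s|_x\in A$ for $x\in X$. The recursion $s(xv)=s(x)\,s|_x(v)$ makes $s$ a
permutation of every $X^n$ and of $X^{\omega}$. We identify states with these
transformations, denote the group they generate by $G_A$, and denote its identity
by $e$.

\paragraph{Sections.} The section $g|_v$ of $g\in G_A$ at $v\in X^{*}$ is defined
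by $g(vu)=g(v)\,g|_v(u)$ for all $u\in X^{*}$. A section of a state is a state, and
\begin{equation}\label{eq:sections}
  g|_{vu}=g|_v|_u,\qquad (gh)|_v=g|_{h(v)}\,h|_v,\qquad
  g^{-1}|_{g(v)}=(g|_v)^{-1}.
\end{equation}
In particular, equality in $G_A$ is decidable: these rules turn a formal product of
states and their inverses into finitely many products of the same length, which
represent all its sections, and the given product equals $e$ if and only if all of
them fix every letter.

\paragraph{Bounded automata.} Call a word $v$ \emph{active} if $s|_v\neq e$ for some
$s\in A$. The automaton $A$ is \emph{bounded} if there is a constant $C$ such that
every $X^n$ contains at most $C$ active words. Since $A$ is finite, this is the same
as asking for such a bound for each state separately.

\paragraph{Orbits and stabilizers.} For $G\leq G_A$, let $O_G(v)$ and $\St_G(v)$ be
the orbit and the stabilizer of $v$. The group $G$ is level-transitive if every
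$X^n$ is a single orbit. We use two classical lemmas, in which $G$ is generated by a
finite set $S$. The first is also the starting point of \cite{BW}.

\begin{lemma}\label{lem:small_orbits}
If every orbit of $G$ on $X^{*}$ has at most $k$ elements, then $G$ is finite.
\end{lemma}
\begin{proof}
Each orbit gives a homomorphism $G\to\Sym(k)$, and these homomorphisms separate the
elements of $G$. There are at most $(k!)^{|S|}$ homomorphisms $G\to\Sym(k)$, so $G$
embeds in a finite power of $\Sym(k)$.
\end{proof}

\begin{lemma}[Schreier]\label{lem:Schreier}
For each $u\in O_G(v)$ choose $t_u\in G$ with $t_u(v)=u$, taking $t_v=e$. Then
$\St_G(v)$ is generated by the elements $t_{s(u)}^{-1}\,s\,t_u$ for $s\in S$ and
$u\in O_G(v)$.
\end{lemma}
\begin{proof}
The elements $c(g,u)=t_{g(u)}^{-1}\,g\,t_u$ fix $v$ and satisfy
$c(gh,u)=c(g,h(u))\,c(h,u)$ and $c(s^{-1},s(u))=c(s,u)^{-1}$. Hence they all lie in
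the group generated by the listed elements. Finally, $c(g,v)=g$ for
$g\in\St_G(v)$.
\end{proof}

\section{Orbits of bounded automata}

Fix a bounded automaton $A$ with constant $C$, a subset $S\subset A$, and the group
$G=\langle S\rangle$.

\paragraph{Projections of stabilizers.} Let $H\leq G_A$ and $v\in X^{*}$. By
\eqref{eq:sections}, the map $g\mapsto g|_v$ is a homomorphism from $\St_H(v)$ to
$G_A$. We denote its image by
\[
  H[v]=\{\,g|_v : g\in H,\ g(v)=v\,\}.
\]
The following familiar identities do not depend on boundedness.

\begin{lemma}\label{lem:step}
For $v\in X^{*}$ and $x\in X$, we have
\[
  G[vx]=(G[v])[x]\qquad\text{and}\qquad |O_G(vx)|=|O_G(v)|\cdot|O_{G[v]}(x)|.
\]
\end{lemma}
\begin{proof}
An element $g$ fixes $vx$ if and only if $g$ fixes $v$ and $g|_v$ fixes $x$. Together
with $g|_{vx}=g|_v|_x$, this gives the first identity. For the second, write
\[
  |O_G(vx)|=|G:\St_G(v)|\cdot|\St_G(v):\St_G(vx)|.
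\]
The first factor is $|O_G(v)|$. The second is the size of the $\St_G(v)$-orbit of
$vx$, which is the set $\{vy : y\in O_{G[v]}(x)\}$.
\end{proof}

The next lemma is the only place where boundedness is used.

\begin{lemma}\label{lem:key}
There is a finite set $F\subset G_A$ such that, for every $v\in X^{*}$, the group
$G[v]$ has a generating set $S_v\subset F$, which can be computed from $A$, $S$
and~$v$.
\end{lemma}
\begin{proof}
Let $P$ be the set of products of at most $C$ states, including the empty product,
and put $F=P^{-1}AP$.

The elements of $S$ permute the finite set $O_G(v)$, so every $u\in O_G(v)$ can be
reached from $v$ by applying elements of $S$. A breadth-first search therefore finds
a product $t_u=s_m\cdots s_1$ with $s_i\in S$ such that the words
\[
  v_0=v,\quad v_1=s_1(v_0),\quad\ldots,\quad v_m=s_m(v_{m-1})=u
\]
are pairwise distinct; in particular, $t_v=e$. At most $C$ of these words are active.
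Hence at most $C$ of the states in the product
\[
  t_u|_v=s_m|_{v_{m-1}}\cdots s_2|_{v_1}\,s_1|_{v_0}
\]
differ from $e$, and $t_u|_v\in P$. By Lemma~\ref{lem:Schreier}, the group $G[v]$ is
generated by the set $S_v$ of all elements
\[
  \bigl(t_{s(u)}^{-1}\,s\,t_u\bigr)\big|_v
  =\bigl(t_{s(u)}|_v\bigr)^{-1}\cdot s|_u\cdot t_u|_v,
  \qquad s\in S,\ u\in O_G(v),
\]
and these belong to $F$.
\end{proof}

\paragraph{A machine for the sizes of orbits.} We construct a deterministic machine
$M$ whose states are words and whose arrows carry a letter and a weight. Begin with
the single state $\varepsilon$, which is initial. For every state $u$ obtained so far
and every $x\in X$, do the following once:
\begin{quote}
Compute $S_{ux}$. If there already is a state $u'$ with $S_{u'}=S_{ux}$, use it;
otherwise add the new state $u'=ux$. Draw an arrow $u\xrightarrow{x}u'$ of weight
$|O_{G[u]}(x)|$.
\end{quote}
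Each step is effective, because equality in $G_A$ is decidable and the weight is the
size of an orbit of $\langle S_u\rangle$ on $X$. Different states $u$ have different
subsets $S_u$ of $F$, so the construction stops with at most $2^{|F|}$ states. It
requires no knowledge of $C$ or $F$. Every state is reachable from $\varepsilon$, and
every finite or infinite word labels a unique path starting at $\varepsilon$, which
we call its run.

\begin{proposition}\label{prop:size}
For every $v\in X^{*}$, the size of $O_G(v)$ is the product of the weights along the
run of $v$.
\end{proposition}
\begin{proof}
We prove this by induction on the length of $v$, together with the claim that
$G[v]=G[u]$ for the last state $u$ of the run. Both are clear for $v=\varepsilon$.
Suppose they hold for $v$, and let $u\xrightarrow{x}u'$ be an arrow. By
Lemma~\ref{lem:step},
\[
  G[vx]=(G[v])[x]=(G[u])[x]=G[ux]=G[u'],
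\]
and $|O_G(vx)|/|O_G(v)|=|O_{G[u]}(x)|$ is the weight of this arrow.
\end{proof}

\paragraph{The finiteness problem.} Call an arrow of $M$ \emph{heavy} if its weight
is greater than $1$. Since $M$ is finite and computable, the following criterion
proves Theorem~\ref{thm:finite}.

\begin{proposition}\label{prop:cycle}
The group $G$ is infinite if and only if some heavy arrow of $M$ lies on a directed
cycle.
\end{proposition}
\begin{proof}
If there is such a cycle, a run that reaches it and goes around it $n$ times gives an
orbit of size at least $2^n$ by Proposition~\ref{prop:size}, so $G$ is infinite.
Otherwise no run uses a heavy arrow twice. Then the product of the weights of all
arrows of $M$ bounds the size of every orbit on $X^{*}$, and $G$ is finite by
Lemma~\ref{lem:small_orbits}.
\end{proof}

\paragraph{Orbits of infinite sequences.} Let $w\in X^{\omega}$. The orbit $O_G(w_n)$
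consists of the prefixes of length $n$ of the sequences in $O_G(w)$, and finitely
many distinct sequences have distinct prefixes once $n$ is large. Hence
$|O_G(w)|=\sup_n|O_G(w_n)|$. By Proposition~\ref{prop:size}, the orbit of $w$ is
infinite if and only if the run of $w$ uses heavy arrows infinitely often.

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
It suffices to let $M$ remember the last weight. The states of $R$ are the pairs
$(u,i)$, where $u$ is a state of $M$ and $1\leq i\leq|X|$, and $(\varepsilon,1)$ is
initial. An arrow $u\xrightarrow{x}u'$ of weight $j$ gives the arrows
$(u,i)\xrightarrow{x}(u',j)$ for all $i$. The accepting states are the pairs $(u,i)$
with $i>1$. Thus $R$ enters an accepting state exactly when $M$ uses a heavy arrow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:further}]
Given $w=uvvv\ldots$, find $i<j$ such that the runs of $uv^i$ and $uv^j$ in $M$ end at
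the same state. After $uv^i$, the run of $w$ repeats the closed path labeled
$v^{j-i}$ forever, so $O_G(w)$ is finite if and only if this path has no heavy arrow.

The group $G$ is level-transitive if and only if $|O_G(v)|=|X|^n$ for all $n$ and all
$v\in X^n$. By Proposition~\ref{prop:size}, this means that every arrow of $M$ has
weight $|X|$.
\end{proof}

\paragraph{Remaining questions.} We make no claim of efficiency: the estimate
$2^{|F|}$ for the size of $M$ is much worse than the one given by the partitions in
\cite{BW}. Also, $M$ describes one finitely generated subgroup at a time, and so it
does not answer the following question from \cite{BW}.

\begin{question}
Can one decide, given a bounded automaton $A$, whether every element of $G_A$ has
finite order?
\end{question}

\section{Example}

For comparison, we treat the automaton from \cite[Section~4]{BW}. Its alphabet is
$X=\{a,b,c,d\}$, and its states are $e$ and the six states in the table below. We
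take $S=A$.
\[
\begin{array}{c|c|cccc}
  s & \text{action on $X$} & s|_a & s|_b & s|_c & s|_d\\ \hline
  s_1 & (a\,b)          & e   & e   & e   & e\\
  s_2 & (a\,c)          & s_1 & e   & s_1 & e\\
  s_3 & (a\,b)          & s_3 & s_2 & e   & s_2\\
  s_4 & (a\,b)          & s_4 & s_1 & e   & e\\
  s_5 & (b\,c)          & e   & e   & e   & e\\
  s_6 & \text{identity} & s_5 & s_6 & e   & e
\end{array}
\]

\paragraph{Projections of stabilizers.} We have $S_{\varepsilon}=A$, and the orbits
on $X$ are $\{a,b,c\}$ and $\{d\}$. For a letter $v$ in the first orbit, the paths
without repetitions in the proof of Lemma~\ref{lem:key} can be chosen to use only
$s_1$ and $s_5$. Then all $t_u|_v$ are trivial, and $S_v$ consists of the entries in
the columns $s|_a$, $s|_b$, $s|_c$. Hence $S_a=S_b=S_c=A$. The last column gives
$S_d=\{e,s_2\}$. The element $s_2$ has order two, moves $a$ and $c$, and has trivial
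sections at $b$ and $d$. Therefore $G[dv]$ is trivial and $S_{dv}=\{e\}$ for every
nonempty word $v$.

\begin{figure}[ht]\centering
  \begin{tikzpicture}[auto, shorten >=1pt, >=latex, initial text=,
                      node distance=2.3cm]
    \node[state, initial] (0) {$\varepsilon$};
    \node[state, right=of 0] (1) {$d$};
    \node[state, right=of 1] (2) {$da$};
    \path[->] (0) edge[loop above] node {$a,b,c:3$} (0)
                  edge node {$d:1$} (1)
              (1) edge[bend left] node {$a,c:2$} (2)
                  edge[bend right] node[swap] {$b,d:1$} (2)
              (2) edge[loop above] node {$a,b,c,d:1$} (2);
  \end{tikzpicture}
  \caption{The machine $M$, with weights written after the colon. Its states stand
  for the groups $G_A$, $\langle s_2\rangle$ and $\{e\}$.}\label{fig:M}
\end{figure}

\paragraph{Orbits.} The resulting machine is shown in Figure~\ref{fig:M}. It has
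heavy loops, so $G_A$ is infinite, and it has weights smaller than $4$, so $G_A$ is
not level-transitive. The sequences with an infinite orbit are those in
$\{a,b,c\}^{\omega}$. Every other sequence begins with $udx$ for some
$u\in\{a,b,c\}^n$ and $x\in X$. Its orbit has size $2\cdot3^n$ if $x\in\{a,c\}$, and
size $3^n$ if $x\in\{b,d\}$.

\end{document}
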